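\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\un}{\mathbf{1}}
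\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{Set-decomposition of general normal $G$-chains\\ \emph{via} maximal splitting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldman and Merlet proved that a normal \emph{rectifiable} $G$-flat chain in $\R^n$ splits along a Borel partition into countably many set-indecomposable chains. We extend this theorem to \emph{all} normal chains in \emph{any} complete metric space. For every complete Abelian normed group $G$, a normal $k$-chain splits into countably many set-indecomposable chains and a remainder which gives no mass to sets of finite $\h^k$-measure. If $G=\R$, or more generally if $G$ is a Banach space with the Radon--Nikod\'ym property, the whole chain is an integral of mutually singular set-indecomposable chains, with no cancellation of mass or boundary mass. Among Banach spaces this condition on $G$ is optimal.

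We also prove, for every $G$, that the decomposition of a normal $n$-chain in $\R^n$ is unique, as conjectured by Goldman and Merlet.
\end{abstract}

\section{Introduction}
This note removes two hypotheses from the decomposition theorem of Goldman and Merlet~\cite{GM}: the chain need not be rectifiable and the ambient space need not be Euclidean. It also settles the uniqueness question left open in~\cite{GM}.\medskip

We first fix the setting. Let $G$ be a complete Abelian normed group and let $k\ge0$. The ambient space $X$ is either $\R^n$, with the flat chains of Fleming and White~\cite{Fl,W1,W2}, or a complete metric space, with those of De Pauw and Hardt~\cite{DH1} (see also~\cite{Ad}). In the second case a chain in $X$ is a chain in $\ell^\infty(X)$ supported in the isometric copy of $X$, and the mass is the lower semicontinuous mass of that theory. Supports may be noncompact. We write $\FF^G_k(X)$ for the group of flat $k$-chains, $\F$ for the flat norm and $\M$ for the mass. A chain $A$ of finite mass has restrictions $A\restr S$ to Borel sets and defines the measure $\mu_A(S):=\M(A\restr S)$. It is rectifiable if $\mu_A$ is concentrated on a countably $k$-rectifiable set. The group $\NN_k^G(X)$ of normal chains is defined by the condition $\N(A):=\M(A)+\M(\pt A)<\infty$.

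Decompositions into indecomposable parts go back to Federer~\cite[4.2.25]{Fe} for integral currents and to Ambrosio, Caselles, Masnou and Morel~\cite{ACMM} for sets of finite perimeter. The notion suited to general coefficients, recalled in (1) below, comes from~\cite{GM}. Without rectifiability, countable partitions are not enough, and we add the continuous version (2).

\begin{definition}\label{def}
Let $A\in\NN_k^G(X)$.\smallskip

\noindent(1) If $(S_j)$ is a countable Borel partition of $X$ with $\sum\N(A\restr S_j)=\N(A)$, the chains $A\restr S_j$ form a \emph{set-decomposition} of $A$ and are called \emph{set-subchains} of $A$. A chain is \emph{set-indecomposable} if none of its set-decompositions has two nonzero terms. A set-decomposition is \emph{maximal} if all its terms are set-indecomposable.\smallskip

\noindent(2) A Borel map $u:X\to[0,1]$ is a \emph{set-fibration} of $A$ if
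\[
\lambda(I):=\N\big(A\restr u^{-1}(I)\big)
\]
defines a Borel measure on $[0,1]$. Let $\sigma(u)$ be the $\sigma$-algebra generated by $u$. We call $u$ \emph{maximal} if every set-fibration $v$ with $\sigma(v)\supset\sigma(u)$ satisfies $\sigma(v)=\sigma(u)$ up to $\mu_A$-null sets.
\end{definition}

\begin{remark}
Set-decompositions correspond to the set-fibrations taking countably many values.
\end{remark}

\begin{theorem}\label{thm}
Every $A\in\NN^G_k(X)$ has a maximal set-fibration $u$ with the following properties. Let $t_1,t_2,\dots$ be the atoms of $\lambda$ (if any), and set $A_j:=A\restr u^{-1}(t_j)$ and $A_0:=A-\sum_{j\ge1}A_j$.
\begin{enumerate}[(i)]
\item $(A_0,A_1,\dots)$ is a set-decomposition of $A$. The chains $A_j$, $j\ge1$, are set-indecomposable, and $A_0$ has no nonzero set-indecomposable set-subchain.
\item $\mu_{A_0}(\Sigma)=0$ for every Borel set $\Sigma$ with $\h^k(\Sigma)<\infty$.
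\item Assume that $G$ is a Banach space with the Radon--Nikod\'ym property (for instance $\R$, $\R^m$ or a reflexive space). Then there is a map $t\mapsto B_t\in\NN_k^G(X)$, Bochner $\lambda$-integrable for the flat norm, such that
\be\label{disint}
A=\int B_t\,d\lambda(t),\qquad\mu_A=\int\mu_{B_t}\,d\lambda(t),\qquad\mu_{\pt A}=\int\mu_{\pt B_t}\,d\lambda(t).
\ee
For $\lambda$-almost every $t$, the chain $B_t$ is set-indecomposable, $\N(B_t)=1$ and $B_t=B_t\restr u^{-1}(t)$.
\end{enumerate}
\end{theorem}

If $A$ is rectifiable, (ii) forces $A_0=0$.

\begin{corollary}\label{cor}
For every $G$, every normal rectifiable $G$-chain in a complete metric space has a maximal set-decomposition.
\end{corollary}

Several comments are in order.\medskip

\noindent(a) For $X=\R^n$, Corollary~\ref{cor} is the main theorem of~\cite{GM}. Its validity in metric spaces was suggested in comment~(f) of the introduction of that paper. The decomposition theorems available in metric spaces concern particular coefficients. They cover integral currents~\cite{BDP} (with Federer's finer notion of decomposition), sets of finite perimeter~\cite{BPR} and, recently, real $BV$ functions, which are written in~\cite{BLP} as sums of monotone functions.\medskip

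\noindent(b) Point (iii) is an ergodic decomposition theorem for normal currents of any dimension. If $A$ is the real $1$-cycle given by a smooth, compactly supported, divergence-free vector field, then $A\restr S$ is a set-subchain exactly when $S$ is invariant under the flow, up to a null set. In the same way, a constant field of irrational slope on a flat torus in $\R^4$ defines a set-indecomposable $1$-cycle. Hence the $A_j$'s and the $B_t$'s need not be rectifiable.\medskip

\noindent(c) Normal $1$-currents are superpositions of curves and elementary solenoids, by theorems of Smirnov~\cite{Sm} and of Paolini and Stepanov~\cite{PS}. In any dimension, Choquet's theorem represents a compactly supported normal current by extreme points of an $\N$-ball. In these representations the components may overlap, whereas the $B_t$'s live on disjoint fibres. To our knowledge, (iii) is new already for $G=\R$ and $X=\R^n$.\medskip

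\noindent(d) The theorem is sharp in two respects (Proposition~\ref{prop_sharp}). First, for $k<n$, the remainder $A_0$ can be nonzero as soon as $G$ contains a nonconstant Lipschitz path. For all other groups, chains of finite mass in $\R^n$ are rectifiable~\cite{W2}. Second, (iii) fails, already for $k=0$, for every Banach space without the Radon--Nikod\'ym property. For groups not covered by (iii) we obtain the maximal set-fibration, but we do not attach chains to the individual fibres of $A_0$.\medskip

\noindent(e) In intermediate dimensions maximal set-decompositions are not unique~\cite{GM}. For $n$-chains in $\R^n$, uniqueness is proved in~\cite[Proposition~4.1]{GM} for real coefficients and is conjectured there for all groups. Theorem~\ref{thm_uniq} proves this conjecture.\medskip

\noindent(f) The proof in~\cite{GM} extracts large components one at a time. It exhausts the chain thanks to an isoperimetric inequality involving an $h$-mass, which requires rectifiability and rests on the Euclidean deformation theorem. We instead take a maximal algebra of sets on which $S\mapsto\N(A\restr S)$ is additive. The model is the decomposition of a unitary representation into irreducible ones along a maximal Abelian algebra~\cite{Ma}. The inequality needed for (ii) is a relative of Almgren's~\cite{Al}, but it only involves push-forwards to $\R^k$. The idea of studying normal currents through $BV$ functions on $\R^k$ is borrowed from~\cite{JS,AK}.\bigskip

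Section~\ref{S_abs} constructs the maximal algebra in an abstract setting. Theorem~\ref{thm} is proved in Section~\ref{S_proof} and the uniqueness theorem in Section~\ref{S_uniq}. Appendix~\ref{App1} contains two auxiliary lemmas on flat chains, and Appendix~\ref{App2} justifies comment~(d).

\section{An abstract splitting lemma}\label{S_abs}

\begin{lemma}\label{lem_abs}
Let $(\Omega,\BB,\mu)$ be a finite measure space with $L^1(\mu)$ separable, and let $N:\BB\to[0,\infty]$ with $N(\Omega)<\infty$. We use the following vocabulary.
\begin{enumerate}[(i)]
\item $S'\preceq S$ means that $S'\subset S$ and $N(S')+N(S\sm S')=N(S)<\infty$.
\item $S$ is irreducible if $0<N(S)<\infty$ and $S'\preceq S$ implies $\mu(S')\in\{0,\mu(S)\}$.
\item An algebra $\A\subset\BB$ is splitting if $N$ is finitely additive on $\A$.
\end{enumerate}
Assume the following.
\begin{enumerate}
\item[(H1)] $N(S\cup S')\le N(S)+N(S')$ for disjoint sets, and $N(S)=0$ if and only if $\mu(S)=0$.
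\item[(H2)] $N$ is lower semicontinuous for the pseudo-distance $\mu(S\triangle S')$.
\end{enumerate}
Then there is a measurable map $u:\Omega\to[0,1]$ with the following properties.
\begin{enumerate}[(1)]
\item $\lambda(I):=N(u^{-1}(I))$ is a Borel measure.
\item If $\sigma(u)$ and $S\in\BB$ generate a splitting algebra, then $S\in\sigma(u)$ up to a $\mu$-null set.
\item The fibres of $u$ over the atoms of $\lambda$ are irreducible. If $S_0$ is the complement of their union, no $S'\preceq S_0$ is irreducible.
\end{enumerate}
\end{lemma}

We start with some consequences of the assumptions. By (H2), $N(S)$ is unchanged when $S$ is modified by a null set. By (H1) and (H2), $N$ is countably subadditive on disjoint sets. Call a finite or countable measurable partition $(S_j)$ of $\Omega$ \emph{exact} if $\sum N(S_j)\le N(\Omega)$. For such a partition and $S=\bigcup_{j\in J}S_j$,
\[
N(\Omega)\le N(S)+N(S^c)\le\sum_{j\in J}N(S_j)+\sum_{j\notin J}N(S_j)\le N(\Omega).
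\]
All these inequalities are thus equalities, and
\be\label{exact}
N\Big(\bigcup_{j\in J}S_j\Big)=\sum_{j\in J}N(S_j)\qquad\text{for every set of indices }J.
\ee
Hence a partition coarser than an exact one is exact, and an algebra is splitting if and only if its finite partitions are exact. Exactness is also preserved when a cell $S$ is replaced by $S'$ and $S\sm S'$ with $S'\preceq S$.

\begin{proof}[Proof of Lemma~\ref{lem_abs}]
\textit{Step 1 (Exhaustion of the irreducible sets).}
Consider the families of pairwise disjoint irreducible sets in which every finite subfamily, completed by the complement of its union, is an exact partition. Zorn's lemma gives a maximal such family. Its members have positive measure, so we can list them as $S_1,S_2,\dots$ Let $S_0$ be the complement of their union. By (H2) the partition $(S_j)_{j\ge0}$ is exact. No $S'\preceq S_0$ is irreducible, since otherwise $S'$ could be added to the family.\medskip

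\noindent\textit{Step 2 (A maximal splitting algebra).}
By~\eqref{exact} the unions of the $S_j$'s, $j\ge0$, form a splitting algebra. The union of a totally ordered family of splitting algebras is a splitting algebra. Hence there is a maximal splitting algebra $\A$ containing the $S_j$'s.

The closure $\overline\A$ of $\A$ for the pseudo-distance is a $\sigma$-algebra. Every finite partition in $\overline\A$ is a limit of partitions in $\A$ with the same number of cells, so it is exact by (H2). By maximality, $\A=\overline\A$. Countable partitions in $\A$ are also exact, because their partial sums are bounded by $N(\Omega)$. By~\eqref{exact}, $N$ is a measure on $\A$.

Choose a dense sequence $(R_i)_{i\ge1}$ in $\A$ and set $u:=\sum2\cdot3^{-i}\un_{R_i}$. Then $\sigma(u)$ is generated by the $R_i$'s. It is therefore contained in $\A$ and equal to $\A$ up to null sets. This gives (1), and (2) follows from the maximality of $\A$.\medskip

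\noindent\textit{Step 3 (The atoms).}
Nested sets $S'\subset S$ of $\A$ always satisfy $S'\preceq S$. Thus each $S_j$, $j\ge1$, is an atom of $(\A,\mu)$. Conversely, let $S$ be an atom and let $S'\preceq S$. Up to null sets, any finite partition in the algebra generated by $\A$ and $S'$ is coarser than a partition $(S',S\sm S',E_1,\dots,E_p)$, where $(S,E_1,\dots,E_p)$ is a partition in $\A$. It is therefore exact. By maximality $S'\in\A$, so $\mu(S')\in\{0,\mu(S)\}$ and $S$ is irreducible. By Step~1, $S_0$ contains no atom.

Up to null sets, the atoms of $\A$ are thus the $S_j$'s with $j\ge1$. They are also the fibres of $u$ over the atoms of $\lambda$. This proves (3).
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{S_proof}
All the chains in the conclusion of the theorem will be carried by $\supp\mu_A$. We may therefore replace $X$ by the surrounding space $Y$, which is $\R^n$ or a space $\ell^\infty(\Gamma)$. The letter $c$ denotes constants depending only on $k$, and on $n$ for chains in $\R^n$. We use the following basic facts. See~\cite{Fl,W1,W2} for $\R^n$, and~\cite{Ad,DH1} for Banach spaces.
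\begin{enumerate}
\item[(F1)] $(\FF_k^G(Y),\F)$ is complete and the compactly supported normal chains are dense in it. The boundary is a continuous morphism, with $\pt=0$ if $k=0$. The mass is even, subadditive and lower semicontinuous, and $\F\le c\M$.
\item[(F2)] If $\M(A)<\infty$, then $\mu_A$ is a finite Borel measure, inner regular with respect to compact sets. The restriction $A\restr S$ is additive in $A$ and in $S$, with $A\restr Y=A$ and $(A\restr S)\restr S'=A\restr(S\cap S')$.
\item[(F3)] Let $d$ be the distance to a nonempty closed set, $U_s:=\{d<s\}$ and $r>0$. If $\M(A)<\infty$, then
\be\label{sliceF}
\int_0^r\F(A\restr U_s)\,ds\le c(1+r)\F(A).
\ee
If $A$ is normal, the slice $\langle A,s\rangle:=\pt(A\restr U_s)-(\pt A)\restr U_s$ has finite mass for almost every $s$, and for every Borel set $S$,
\be\label{sliceM}
\int_0^r\mu_{\langle A,s\rangle}(S)\,ds\le c\,\mu_A(S\cap\{0<d<r\}).
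\ee
\item[(F4)] A Lipschitz map $\psi$ between two such spaces induces a morphism $\psi_\#$, compatible with composition and with $\pt$. It satisfies $\M(\psi_\#A)\le c(\Lip\psi)^k\M(A)$ and $\F(\psi_\#A)\le c(1+\Lip\psi)^{k+1}\F(A)$. If $\M(A)<\infty$, then $(\psi_\#A)\restr E=\psi_\#(A\restr\psi^{-1}(E))$. If $A$ is normal, $\psi:Y\to Y$ is affine and $1$-Lipschitz, and $|\psi(x)-x|\le\delta$ on $\supp\mu_A$, the homotopy formula gives
\be\label{homot}
\F(A-\psi_\#A)\le c\,\delta\,\N(A).
\ee
\item[(F5)] An $n$-chain $B$ in $\R^n$ identifies with its density $f\in L^1(\R^n,G)$. We have $\F(B)=\M(B)=\|f\|_{L^1}$, and $B\restr S$ has density $\un_Sf$.
\end{enumerate}
For $B$ as in (F5), applying~\eqref{homot} to translations yields
\be\label{transl}
\|f(\cdot+y)-f\|_{L^1}\le c|y|\,\N(B)\qquad\text{for }y\in\R^n.
\ee

Our first lemma plays the role of the isoperimetric inequality.

\begin{lemma}\label{lem_iso}
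Let $k\ge1$ and let $\pi:Y\to\R^k$ be Lipschitz. There is a constant $C_\pi$ such that for every $B\in\NN^G_k(Y)$ and every Borel set $S$ with $\h^k(S)<\infty$,
\[
\M(\pi_\#B)\le C_\pi\big(\h^k(S)^{1/k}\,\N(B)+\mu_B(Y\sm S)\big).
\]
\end{lemma}
\begin{proof}
Let $f$ be the density of $\pi_\#B$. By~\eqref{transl} and (F4), the real function $|f|$ belongs to $BV(\R^k)$, with total variation at most $C_\pi\N(B)$. Choose a Borel set $E\supset\pi(S)$ with $|E|\le C_\pi\h^k(S)$. The H\"older and Sobolev inequalities give
\[
\int_E|f|\le|E|^{1/k}\|f\|_{L^{k/(k-1)}}\le C_\pi\h^k(S)^{1/k}\N(B).
\]
By (F4), $\int_{E^c}|f|\le C_\pi\mu_B(\pi^{-1}(E^c))\le C_\pi\mu_B(Y\sm S)$.
\end{proof}

It follows that a chain which can be cut into small pieces at bounded cost has no $k$-dimensional part.

\begin{lemma}\label{lem_dust}
Let $B\in\NN_k^G(Y)$. Assume that there are $\Lambda<\infty$ and finite Borel partitions $\PP_m$ of $Y$ such that
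\[
\sum_{S\in\PP_m}\N(B\restr S)\le\Lambda,\qquad\qquad\lim_{m\to\infty}\max_{S\in\PP_m}\mu_B(S)=0.
\]
Then $\mu_B(\Sigma)=0$ for every Borel set $\Sigma$ with $\h^k(\Sigma)<\infty$.
\end{lemma}
\begin{proof}
The measure $\mu_B$ has no atoms, which settles the case $k=0$. Let $k\ge1$. By the Lebesgue decomposition theorem, after removing a $\mu_B$-null set from $\Sigma$ we have $\h^k\restr\Sigma\ll\mu_B$. Since $\h^k\restr\Sigma$ is finite,
\[
\delta_m:=\max_{S\in\PP_m}\h^k(\Sigma\cap S)\longrightarrow0.
\]
Fix a Lipschitz map $\pi:Y\to\R^k$, a nonempty compact set $K\subset\Sigma$ and $r>0$. We use (F3) with $d=\dist(\cdot,K)$. Summing~\eqref{sliceM} over the chains $B\restr S$, $S\in\PP_m$, we find $s\in(0,r)$, depending on $m$, such that
\[
\sum_{S\in\PP_m}\N\big(B\restr(S\cap U_s)\big)\le\Lambda+c\,\M(B)/r.
\]
Now write
\[
B\restr K=\sum_{S\in\PP_m}B\restr(S\cap U_s)-B\restr(U_s\sm K),
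\]
and apply Lemma~\ref{lem_iso} to each chain $B\restr(S\cap U_s)$ with the set $S\cap K$. We get
\[
\M\big(\pi_\#(B\restr K)\big)\le C_\pi\delta_m^{1/k}\big(\Lambda+c\,\M(B)/r\big)+C_\pi\,\mu_B(U_r\sm K).
\]
Letting $m\to\infty$ and then $r\to0$ gives $\pi_\#(B\restr K)=0$. By inner regularity, $\pi_\#(B\restr E)=0$ for every Borel set $E\subset\Sigma$. As $\pi$ is arbitrary, Lemma~\ref{lem_null} yields $B\restr\Sigma=0$.
\end{proof}

When $G$ is a Banach space, so is $\FF_k^G(Y)$, and the operations above are linear. The functionals $\M$ and $\N$ are then sublinear and lower semicontinuous, so they satisfy Jensen's inequality for Bochner integrals. Restriction is not continuous in flat norm, but it still commutes with these integrals. Below, a map into $\FF_k^G(Y)$ is called \emph{measurable} if it is Borel and has separable range. This property is stable under pointwise limits.

\begin{lemma}\label{lem_int}
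Let $G$ be a Banach space, $\lambda$ a finite Borel measure on $[0,1]$ and $t\mapsto B_t\in\FF_k^G(Y)$ a measurable map with $\M(B_t)\le1$. For all Borel sets $S\subset Y$ and $I\subset[0,1]$, the map $t\mapsto B_t\restr S$ is measurable and
\[
\Big(\int_IB_t\,d\lambda\Big)\restr S=\int_IB_t\restr S\,d\lambda.
\]
\end{lemma}
\begin{proof}
Let first $S$ be closed and nonempty, and use (F3) with $d=\dist(\cdot,S)$. By~\eqref{sliceF}, the formula $R_rB:=r^{-1}\int_0^rB\restr U_s\,ds$ defines, by density, a bounded operator on $\FF_k^G(Y)$. This operator commutes with Bochner integrals. If $\M(B)<\infty$, then
\[
\F(R_rB-B\restr S)\le c\,\mu_B(U_r\sm S)\longrightarrow0\qquad\text{as }r\to0.
\]
The claim for $S$ follows by dominated convergence. The sets for which the claim holds are stable under complements and countable disjoint unions, so Dynkin's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
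\textit{Step 1 (Proof of (i) and (ii)).}
We apply Lemma~\ref{lem_abs} with $\mu=\mu_A$ and $N(S):=\N(A\restr S)$. By (F2), $\mu_A$ is concentrated on the separable closed set $X_0:=\supp\mu_A$, so $L^1(\mu_A)$ is separable. Assumptions (H1) and (H2) follow from (F1), (F2) and the bound $\F(A\restr S-A\restr S')\le c\,\mu_A(S\triangle S')$.

By (1) and (2), the map $u$ given by the lemma is a maximal set-fibration. By~\eqref{exact}, the terms of a set-decomposition can be grouped. Hence $S$ is irreducible exactly when $A\restr S$ is normal, nonzero and set-indecomposable, and (i) follows from (1) and (3).

Let $\lambda_0$ be the nonatomic part of $\lambda$. For every Borel set $I$,
\[
\mu_{A_0}(u^{-1}(I))\le\N(A_0\restr u^{-1}(I))=\lambda_0(I).
\]
Thus Lemma~\ref{lem_dust} applies to $A_0$, with $\PP_m$ the preimage by $u$ of a partition of $[0,1]$ into intervals of length $1/m$. This proves (ii).\medskip

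From now on $G$ is a Banach space with the Radon--Nikod\'ym property.\medskip

\noindent\textit{Step 2 (Construction of the $B_t$'s).}
The formula $a(I):=A\restr u^{-1}(I)$ defines a measure with values in $\FF_k^G(Y)$, and $\F(a(I))\le c\lambda(I)$. We claim that it has a Bochner density with respect to $\lambda$.

Given $\eps>0$, choose a compact set $K$ with $\mu_A(Y\sm K)\le\eps$, and let $Q$ and $J$ be the operators of Lemma~\ref{lem_approx}. The measure $Q\circ a$ has values in $\ell^1(G)$ and its variation is bounded by a multiple of $\lambda$. Each of its coordinates has a density in $L^1(\lambda,G)$, and the norms of these densities add up to the total variation of $Q\circ a$. Hence $Q\circ a$ has a density $q\in L^1(\lambda,\ell^1(G))$. Set $b_\eps:=J\circ q$. For every finite Borel partition $(I_i)$ of $[0,1]$, Lemma~\ref{lem_approx} gives
\[
\sum_i\F\Big(a(I_i)-\int_{I_i}b_\eps\,d\lambda\Big)\le\eps\sum_i\lambda(I_i)+c\,\mu_A(Y\sm K)\le\eps\,(\N(A)+c).
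\]
The $L^1$-norm of a Bochner integrable map is the total variation of its indefinite integral. Therefore $b_\eps$ is Cauchy in $L^1(\lambda,\FF_k^G(Y))$ as $\eps\to0$, and its limit $t\mapsto B_t$ is a density of $a$.

The averages $a(I)/\lambda(I)$ lie in the closed set $\{\N\le1\}$. By the differentiation theorem, so does $B_t$ for almost every $t$. We choose a measurable representative with $\N(B_t)\le1$ for all $t$. By Lemma~\ref{lem_int},
\be\label{key}
A\restr\big(S\cap u^{-1}(I)\big)=\int_IB_t\restr S\,d\lambda\qquad\text{for all Borel sets }S,\ I.
\ee

\noindent\textit{Step 3 (Masses and supports).}
Lemma~\ref{lem_int}, applied to $B_t$ and to $\pt B_t$, and Jensen's inequality give
\[
\mu_A\le\int\mu_{B_t}\,d\lambda,\qquad\qquad\mu_{\pt A}\le\int\mu_{\pt B_t}\,d\lambda.
\]
The total masses of the right-hand sides add up to $\int\N(B_t)\,d\lambda\le\lambda([0,1])=\N(A)$. Both inequalities are thus equalities, which proves~\eqref{disint}, and $\N(B_t)=1$ almost everywhere.

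Let $I'$ be an interval with rational endpoints. Using~\eqref{key} with $S=u^{-1}(I')$ and all $I$ disjoint from $I'$, we see that $B_t\restr u^{-1}(I')=0$ for almost every $t\notin I'$. Consequently there is a Borel set $T$ of full $\lambda$-measure such that, for $t\in T$, $\N(B_t)=1$ and $\mu_t:=\mu_{B_t}$ is concentrated on $X_0\cap u^{-1}(t)$.\medskip

\noindent\textit{Step 4 (Measurable choice of decompositions).}
It remains to show that
\[
D:=\{t\in T: B_t\text{ is not set-indecomposable}\}
\]
is $\lambda$-negligible. Let $\{R_1,R_2,\dots\}$ be a countable algebra generating the Borel subsets of $X_0$. For a sequence $\alpha=(\alpha_i)$ of positive integers, set $S_\alpha:=\limsup_iR_{\alpha_i}$. These sequences form a Polish space, and by Lemma~\ref{lem_int} the set
\[
W:=\big\{(t,\alpha):t\in T,\ \mu_t(R_{\alpha_i}\triangle R_{\alpha_{i+1}})\le2^{-i}\text{ for all }i\big\}
\]
is Borel. For $t\in T$, every Borel set coincides up to a $\mu_t$-null set with some $S_\alpha$ such that $(t,\alpha)\in W$. On $W$ we have $B_t\restr S_\alpha=\lim_iB_t\restr R_{\alpha_i}$, so this chain is a measurable function of $(t,\alpha)$. Hence
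\[
W':=\big\{(t,\alpha)\in W:\ 0<\N(B_t\restr S_\alpha)<1,\ \ \N(B_t\restr S_\alpha)+\N(B_t-B_t\restr S_\alpha)=1\big\}
\]
is Borel, and its projection on the first factor is $D$. By the Jankov--von Neumann theorem~\cite[18.1 and 21.10]{Ke}, $D$ is $\lambda$-measurable and there is a $\lambda$-measurable map $t\in D\mapsto\alpha(t)$ with $(t,\alpha(t))\in W'$.\medskip

\noindent\textit{Step 5 (Conclusion by maximality).}
Suppose that $\lambda(D)>0$. Choose a Borel set $D'\subset D$ of positive measure on which $\alpha$ is Borel, and define the Borel set
\[
S:=\{x\in X_0:\ u(x)\in D',\ x\in S_{\alpha(u(x))}\}.
\]
By Step~3, $B_t\restr S=B_t\restr S_{\alpha(t)}$ for $t\in D'$ and $B_t\restr S=0$ for $t\in T\sm D'$. In both cases $\N(B_t\restr S)+\N(B_t\restr S^c)=1$. For any finite Borel partition $(I_i)$ of $[0,1]$, \eqref{key} and Jensen's inequality then give
\[
\sum_i\Big[N\big(S\cap u^{-1}(I_i)\big)+N\big(S^c\cap u^{-1}(I_i)\big)\Big]\le\lambda([0,1])=\N(A).
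\]
Thus $\sigma(u)$ and $S$ generate a splitting algebra. By Lemma~\ref{lem_abs}~(2), $\mu_A(S\triangle u^{-1}(I))=0$ for some Borel set $I$. By~\eqref{disint}, $\mu_t(S\triangle u^{-1}(I))=0$ for almost every $t$, and so $B_t\restr S\in\{0,B_t\}$ for almost every $t$. This contradicts $0<\N(B_t\restr S)<1$ on $D'$ and completes the proof.
\end{proof}

\section{Uniqueness for normal $n$-chains with arbitrary coefficients}\label{S_uniq}
In this section $G$ is again any complete Abelian normed group, and $k=n\ge1$.

\begin{theorem}\label{thm_uniq}
Let $A\in\NN_n^G(\R^n)$. All the maximal set-decompositions of $A$ have the same nonzero terms, and every set-subchain of $A$ is the sum of some of these terms.
\end{theorem}

The proof for real coefficients in~\cite{GM} relies on the level sets of the density. We show instead that the boundaries of three mutually singular $n$-chains have no common part. For sets of finite perimeter this is a classical property of Caccioppoli partitions~\cite[Section~4.4]{AFP}.

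Let $B$ be an $n$-chain. We choose its density $f$ Borel with separable range, and for $h>0$ we introduce the measure
\[
\tau_h:=\frac1h\sum_{l=1}^n|f(x+he_l)-f(x)|\,dx.
\]
We write $E^r$ for the open $r$-neighbourhood of a set $E$. The first lemma is a local form of the comparison between normal $n$-chains and $BV$ maps due to De Pauw and Hardt~\cite{DH2}.

\begin{lemma}\label{lem_BV}
$B$ is normal if and only if $\sup_h\tau_h(\R^n)<\infty$. In this case, for $U$ open and $r>0$,
\[
\mu_{\pt B}(U)\le3\liminf_{h\to0}\tau_h(U^r).
\]
\end{lemma}
\begin{proof}
If $B$ is normal, $\tau_h(\R^n)$ is bounded by~\eqref{transl}. For $z\in[0,h)^n$, let $B_{h,z}$ be the chain with density $f(p)$ on each cube $p+[0,h)^n$, $p\in z+h\Z^n$. By Fubini's theorem, the mean over $z$ of $\M(B_{h,z}-B)$ is
\[
h^{-n}\int_{[0,h)^n}\|f(\cdot+y)-f\|_{L^1}\,dy,
\]
which tends to $0$ with $h$. The chain $\pt B_{h,z}$ has multiplicity $\pm(f(p+he_l)-f(p))$ on the face between the cubes at $p$ and $p+he_l$. So for $\sqrt n\,h<r$ the mean of $\mu_{\pt B_{h,z}}(U)$ is at most $\tau_h(U^r)$. Choose $z=z(h)$ for which both quantities are at most three times their means. Then $\pt B_{h,z}\to\pt B$ in flat norm.

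Taking $U=\R^n$, the lower semicontinuity of the mass proves the remaining implication. The inequality follows from the lower semicontinuity of $C\mapsto\mu_C(U)$ on chains of finite mass, which is a consequence of (F1) and of~\eqref{sliceF} applied with the distances to compact subsets of $U$.
\end{proof}

\begin{lemma}\label{lem_half}
If $B$ is normal, $\mu_{\pt B}$ is concentrated on the Borel set $\Theta(B)$ of points at which $\{f\ne0\}$ has lower Lebesgue density at least $1/2$.
\end{lemma}
\begin{proof}
Following Ambrosio~\cite{Am}, take a sequence $g_i$ dense in the range of $f$ and set $v_i:=|f-g_i|-|g_i|$. Then
\[
|v_i|\le|f|,\qquad\qquad|f(x)-f(y)|=\sup_i|v_i(x)-v_i(y)|.
\]
Let $\tau$ be a weak-$*$ limit of $\tau_h$ along a sequence $h\to0$. Passing to the limit in the difference quotients, we get $v_i\in BV(\R^n)$ and $|Dv_i|\le\tau$.

By the coarea formula~\cite[Theorem~3.40]{AFP}, $|Dv_i|=\int\h^{n-1}\restr\pt^*\{v_i>s\}\,ds$. At each point of the reduced boundary $\pt^*\{v_i>s\}$, both $\{v_i>s\}$ and its complement have density $1/2$. For $s\ne0$, one of these two sets is contained in $\{f\ne0\}$. Hence $|Dv_i|\le\nu:=\tau\restr\Theta(B)$ for every $i$.

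In the sense of distributions, $v_i(\cdot+he_l)-v_i=\int_0^hD_lv_i(\cdot+se_l)\,ds$. Thus for every Borel set $E$,
\[
\int_E|v_i(x+he_l)-v_i(x)|\,dx\le\int_0^h\nu(E+se_l)\,ds.
\]
The right-hand side is a measure in $E$ which does not depend on $i$. We may therefore take the supremum over $i$ inside the integral on the left, and we obtain $\tau_h(E)\le n\,\nu(E^h)$. For $K$ compact, Lemma~\ref{lem_BV} with $U=K^r$ now gives $\mu_{\pt B}(K)\le3n\,\nu(K^{3r})$. Letting $r\to0$, we conclude that $\mu_{\pt B}\le3n\,\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_uniq}]
Let $f$ be the density of $A$ and $N(S):=\N(A\restr S)$. Let $S$ and $T$ be Borel sets with $N(S)<\infty$ and $N(T)+N(T^c)=\N(A)$. We first prove that
\be\label{cut}
N(S)=N(S\cap T)+N(S\sm T).
\ee

\noindent\textit{Step 1 (The four pieces are normal).}
Let $B_1,B_2,B_3,B_4$ be the restrictions of $A$ to $S\cap T$, $S\sm T$, $T\sm S$ and $(S\cup T)^c$ respectively. Write $f_E:=\un_Ef$. For all $x,y$,
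\[
|f_{S\cap T}(x)-f_{S\cap T}(y)|\le|f_S(x)-f_S(y)|+|f_T(x)-f_T(y)|,
\]
because the left-hand side is either zero or equal to one of the two terms on the right. By Lemma~\ref{lem_BV}, $B_1$ is normal. By subtraction, so are $B_2$, $B_3$ and $B_4$.\medskip

\noindent\textit{Step 2 (Proof of~\eqref{cut}).}
Since $\M(B_1+B_2)=\M(B_1)+\M(B_2)$, it suffices to show that
\be\label{cut2}
\mu_{\pt(B_1+B_2)}=\mu_{\pt B_1}+\mu_{\pt B_2}.
\ee
Let $Z:=\Theta(B_1)\cap\Theta(B_2)$. Outside $Z$, the measures $\mu_{\pt B_1}$ and $\mu_{\pt B_2}$ are mutually singular by Lemma~\ref{lem_half}, so~\eqref{cut2} holds there.

Three disjoint sets cannot all have lower density at least $1/2$ at the same point. Hence $Z$ meets neither $\Theta(B_3)$ nor $\Theta(B_4)$, and Lemma~\ref{lem_half} gives $(\pt B_3)\restr Z=(\pt B_4)\restr Z=0$. On $Z$, the chains $\pt B_1$, $\pt B_2$ and $\pt(B_1+B_2)$ therefore agree with $\pt(A\restr T)$, $\pt(A\restr T^c)$ and $\pt A$. Now $\mu_{\pt A}\le\mu_{\pt(A\restr T)}+\mu_{\pt(A\restr T^c)}$, and by the choice of $T$ both sides have the same total mass. They are thus equal, which gives~\eqref{cut2} on $Z$.\medskip

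\noindent\textit{Step 3 (Conclusion).}
Let $(A\restr S_j)$ be a maximal set-decomposition of $A$ (one exists since $A$ is rectifiable), and let $A\restr T$ be a set-subchain. By~\eqref{cut} and indecomposability, $A\restr(S_j\cap T)\in\{0,A\restr S_j\}$ for every $j$. So $A\restr T$ is the sum of some of the chains $A\restr S_j$, and by~\eqref{exact} these form a set-decomposition of $A\restr T$. If $A\restr T$ is nonzero and set-indecomposable, it is equal to one of them. The nonzero terms of any maximal set-decomposition are therefore exactly the nonzero set-indecomposable set-subchains of $A$.
\end{proof}

\appendix
\section{Two auxiliary lemmas}\label{App1}
Both lemmas are reduced to the Euclidean case through the metric approximation property of $Y=\ell^\infty(\Gamma)$. For $K\subset Y$ compact and $\delta>0$, it provides a linear map $L:Y\to Y$ of finite rank with
\be\label{MAP}
\|L\|\le1,\qquad\qquad|Lx-x|\le\delta\quad\text{for }x\in K.
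\ee
We factor it as $L=\iota\circ L'$, where $L':Y\to\R^n$ and $\iota:\R^n\to Y$ are bounded and linear.

The first lemma restates the fact that a chain is determined by its slices~\cite{W2,DH1}. We derive it from two results of White~\cite[Sections~2 and~3]{W2}. Here $\chi$ is the continuous morphism on $0$-chains which adds up the coefficients.
\begin{enumerate}
\item[(W1)] The map sending $Z$ to $S\mapsto\chi(Z\restr S)$ identifies the $0$-chains of finite mass in $\R^n$ with the $G$-valued Borel measures of finite variation, and the variation is $\mu_Z$.
\item[(W2)] A $k$-chain $B$ in $\R^n$ vanishes if, for each coordinate projection $\pi:\R^n\to\R^k$, almost all the slices $\langle B,\pi,y\rangle$ vanish.
\end{enumerate}

\begin{lemma}\label{lem_null}
Let $k\ge1$ and let $B\in\FF_k^G(Y)$ have finite mass. If $\pi_\#(B\restr S)=0$ for all Borel sets $S$ and all Lipschitz maps $\pi:Y\to\R^k$, then $B=0$.
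\end{lemma}
\begin{proof}
Let first $Y=\R^n$ and let $\pi$ be a coordinate projection. For any $k$-chain $C$, the density of $\pi_\#C$ is $y\mapsto\pm\chi(\langle C,\pi,y\rangle)$. Indeed, this is clear for polyhedral chains and both sides are continuous from $\FF^G_k(\R^n)$ to $L^1(\R^k,G)$. Slicing commutes with restriction. Hence, for almost every $y$, $\chi(\langle B,\pi,y\rangle\restr S)=0$ for all $S$ in a countable algebra generating the Borel sets. By (W1) almost every slice vanishes, and $B=0$ by (W2).

Let now $Y=\ell^\infty(\Gamma)$. Given a normal chain $P$ with compact support $K$ and $\delta>0$, take $L$ as in~\eqref{MAP}. By (F4), $L'_\#B$ satisfies the assumption of the lemma, so $L_\#B=0$. Therefore
\[
\F(B)\le\F(B-P)+\F(P-L_\#P)+\F(L_\#(P-B))\le c\,\F(B-P)+c\,\delta\,\N(P).
\]
We let $\delta\to0$ and then $P\to B$.
\end{proof}

\begin{lemma}\label{lem_approx}
Let $G$ be a Banach space, $K\subset Y$ a nonempty compact set and $\eps>0$. There are bounded linear maps $Q:\FF_k^G(Y)\to\ell^1(G)$ and $J:\ell^1(G)\to\FF_k^G(Y)$ such that
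\[
\F(B-JQB)\le\eps\,\N(B)+c\,\mu_B(Y\sm K)\qquad\text{for every }B\in\NN_k^G(Y).
\]
If $Y=\R^n$, the last term can be omitted.
\end{lemma}
\begin{proof}
\textit{Step 1 ($Y=\R^n$).}
Let $E:=L^1(\R^n,G)^{\binom nk}$ be the space of integrable $k$-vector fields with coefficients in $G$. An integrable real $k$-vector field $\xi$ is a real flat chain with $\F(\xi)\le c\|\xi\|_{L^1}$, see~\cite[4.1.18 and 4.1.23]{Fe}. For $g\in G$, the morphism $s\mapsto sg$ turns it into a $G$-chain $g\xi$ with $\F(g\xi)\le|g|\F(\xi)$. By density of simple functions, this defines a bounded linear map $J:E\to\FF_k^G(\R^n)$.

Let $\rho$ be a smooth probability density supported in the ball of radius $\eta$ centred at $0$. For a polyhedral chain $P=\sum g_ip_i$, set $VP:=\sum g_i(\rho*p_i)\in E$. With $C_\rho:=c(1+\|\nabla\rho\|_{L^1})$, we have
\[
\|VP\|_{L^1}+\|\nabla VP\|_{L^1}\le C_\rho\M(P).
\]
By Stokes' formula, we also have $\|V\pt P'\|_{L^1}\le C_\rho\M(P')$ for polyhedral $(k+1)$-chains $P'$. Hence $V$ extends to a bounded operator from $\FF^G_k(\R^n)$ to $E$. The chain $JVB$ is the average of the translates of $B$ with weight $\rho$: this holds for polyhedral chains and extends by density. By~\eqref{homot}, we can fix $\eta$ so small that $\F(B-JVB)\le\frac\eps2\N(B)$ for every normal $B$.

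Let $\Pi:E\to E$ be the averaging operator on the cubes of a grid of side $\delta$. Its range is isomorphic to $\ell^1(G)$. For $\delta$ small, the Poincar\'e inequality gives
\[
\F(JVP-J\Pi VP)\le c\,\delta\,C_\rho\M(P)\le\tfrac\eps2\M(P).
\]
This estimate extends to all chains of finite mass, since each is a flat limit of polyhedral chains with convergence of the masses. We take $Q:=\Pi V$ and restrict $J$ to the range of $\Pi$.\medskip

\noindent\textit{Step 2 ($Y=\ell^\infty(\Gamma)$).}
Take $L$ as in~\eqref{MAP} and use (F3) with $d=\dist(\cdot,K)$. Given a normal chain $B$, \eqref{sliceM} provides $s\in(0,\delta)$ such that $B':=B\restr U_s$ satisfies $\delta\,\N(B')\le\delta\,\N(B)+c\,\mu_B(Y\sm K)$. We have $|Lx-x|\le3\delta$ on the closure of $U_s$, and $\M(B-B')\le\mu_B(Y\sm K)$. Applying~\eqref{homot} to $B'$ and the mass bound of (F4) to $B-B'$, we obtain
\[
\F(B-L_\#B)\le c\,\delta\,\N(B)+c\,\mu_B(Y\sm K),
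\]
where $c$ depends only on $k$. Fix $\delta$ with $c\,\delta\le\eps/2$. Let $Q'$ and $J'$ be given by Step~1 with a parameter $\eps'$, and set $Q:=Q'L'_\#$ and $J:=\iota_\#J'$. By (F4), $\F(L_\#B-JQB)\le C\eps'\N(B)$, with $C$ independent of $B$ and $\eps'$. It remains to choose $\eps'$ with $C\eps'\le\eps/2$.
\end{proof}

\section{Sharpness of Theorem~\ref{thm}}\label{App2}

\begin{proposition}\label{prop_sharp}~
\begin{enumerate}[(1)]
\item Let $0\le k<n$. Every chain in $\NN_k^G(\R^n)$ has a maximal set-decomposition if and only if every Lipschitz path in $G$ is constant.
\item Let $G$ be a Banach space. If the conclusion of Theorem~\ref{thm}~(iii) holds for all $A\in\NN_0^G(\R)$, then $G$ has the Radon--Nikod\'ym property.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If every Lipschitz path in $G$ is constant, every chain of finite mass is rectifiable~\cite{W2} and the theorem of~\cite{GM} applies. Otherwise, there is a nonconstant Lipschitz map $\gamma:[0,\infty)\to G$ vanishing on $[1,\infty)$. We work in $\R^{k+1}\subset\R^n$ and set $U_s:=\{|x|<s\}$.

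By Lemma~\ref{lem_BV}, a $(k+1)$-chain with compactly supported Lipschitz density is normal. Moreover its boundary measure is absolutely continuous and vanishes on every open set where the density is constant. Let $B$ have density $\gamma(|x|)$ and set $A:=\pt B$. This cycle is nonzero by the constancy theorem~\cite{Fl}. Let $B^s$ have density $(\gamma(|x|)-\gamma(s))\un_{U_s}$, so that $B-B^s$ has density $\gamma(\max(|x|,s))$. Applying the preceding observation to these two chains gives $A\restr U_s=\pt B^s$. Thus $A\restr U_s$ is a cycle for every $s$.

Let $C=A\restr S$ be a nonzero set-subchain of $A$. Since $\pt A=0$, both $C$ and $A-C$ are cycles, and their slices satisfy
\[
\langle C,s\rangle+\langle A-C,s\rangle=\pt(A\restr U_s)=0.
\]
By~\eqref{sliceM}, for almost every $s$ the first slice is carried by $S$ and the second by $S^c$, so both vanish. For such $s$, $(C\restr U_s,C\restr U_s^c)$ is a set-decomposition of $C$. As $s\mapsto\mu_C(U_s)$ increases continuously from $0$ to $\M(C)$, we can choose $s$ so that both terms are nonzero. Hence $A$ has no nonzero set-indecomposable set-subchain.\medskip

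\noindent(2) It suffices to show that every $G$-valued Borel measure $m$ of finite variation on $[0,1]$ has a Bochner density with respect to its variation~\cite{DU}. Let $A$ be the $0$-chain associated with $m$ by (W1). A set-indecomposable $0$-chain is carried by one point. So for almost every $t$, $B_t$ is a point $x_t\in u^{-1}(t)$ with coefficient $g_t:=\chi(B_t)$ of norm one. By Lemma~\ref{lem_int} and~\eqref{disint},
\[
m(S)=\int g_t\un_S(x_t)\,d\lambda(t)=\int_Sg_{u(x)}\,d\mu_A(x).
\]
Since $\mu_A$ is the variation of $m$, the map $x\mapsto g_{u(x)}$ is the required density.
\end{proof}

\end{document}
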